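# Uniqueness for nonlocal equations of porous medium type by a running-maximum argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=L\varphi(u)$ for an arbitrary continuous nondecreasing $\varphi$. For every symmetric Lévy generator $L$, we prove that bounded distributional solutions are unique, with no integrability, energy, entropy or Lipschitz assumption. Uniqueness extends to large classes of unbounded solutions, and the bounded theory extends to every symmetric sub-Markovian semigroup. For general $x$-dependent symmetric jump kernels, we prove existence of energy solutions and give necessary and sufficient conditions for uniqueness.

## 1. Introduction and results

Throughout, $\varphi:\mathbb R\to\mathbb R$ is continuous and nondecreasing, $\varphi(0)=0$, $0<T<\infty$, and $Q=\mathbb R^N\times(0,T)$. We consider
$$\partial_tu=L\varphi(u),\qquad u(\cdot,0)=u_0. \tag{1}$$

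### 1.1 Previous results

*Energy solutions.* For $x$-dependent jump kernels, del Teso, Endal and Jakobsen [6] proved uniqueness among those energy solutions $u\in L^1(Q)\cap L^\infty(Q)$ for which $\varphi(u)$ can be approximated by test functions. This extended work of de Pablo, Quirós and Rodríguez [13] on kernels of fractional Laplacian type. In [6] the approximation requirement is removed for kernels comparable to the fractional one. It is also removed for locally shift-bounded kernels, provided $\varphi(u)\in L^2(Q)$ or $\varphi$ is $\frac12$-Hölder at $0$. Existence is proved in [6] for $x$-independent kernels.

*Distributional solutions.* For all symmetric Lévy generators and all $\varphi$, the same authors [4, 5] proved uniqueness of bounded distributional solutions under the Brezis–Crandall [3] type condition $u-u_0\in L^1(Q)$.

*Merely bounded solutions.* Grillo, Muratori and Punzo [10] removed that condition when $L$ is the fractional Laplacian and $\varphi$ is locally Lipschitz, using the Caffarelli–Silvestre extension. Andreianov and Brassart [1] allow non-Lipschitz $\varphi$ in the smaller class of entropy solutions. For arbitrary nonconstant $\varphi$, uniqueness of bounded solutions is equivalent to stochastic completeness on manifolds (Grillo, Ishige, Muratori and Punzo [9]), and to stochastic completeness at infinity on graphs (Bianchi, Hua, Setti and Wojciechowski [2]).

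To my knowledge these are the best available results.

### 1.2 Lévy operators

Put $\Delta_z\psi(x)=\psi(x+z)+\psi(x-z)-2\psi(x)$. The general symmetric Lévy generator is
$$L\psi=\sum_{i=1}^N(\sigma_i\cdot\nabla)^2\psi+\frac12\int\Delta_z\psi\,\mu(dz), \tag{2}$$
where $\sigma_i\in\mathbb R^N$ and $\mu\ge0$ is an even measure on $\mathbb R^N\setminus\{0\}$ with $\int(1\wedge|z|^2)\,d\mu<\infty$.

A *distributional solution* with datum $u_0\in L^1_{\rm loc}$ is a function $u$, integrable on bounded subsets of $Q$, such that for all $\psi\in C_c^\infty(\mathbb R^N\times[0,T))$ we have $\varphi(u)L\psi\in L^1(Q)$ and
$$\iint_Q\big(u\,\partial_t\psi+\varphi(u)L\psi\big)+\int u_0\,\psi(\cdot,0)=0 .$$

A *weight* is a positive $V\in C^2(\mathbb R^N)$ that tends to $\infty$ at infinity, has bounded second derivatives, and satisfies $\sup_x\int_{|z|>1}|\Delta_zV(x)|\,\mu(dz)<\infty$.

**Theorem A.** *Let $L$ be any operator (2).*

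*(a) For every $u_0\in L^\infty(\mathbb R^N)$ there is exactly one distributional solution in $L^\infty(Q)$.*

*(b) Let $1<p<\infty$ and $1/p+1/p'=1$. For each datum there is at most one distributional solution with*
$$u\in L^p(Q)+L^\infty(Q),\qquad \varphi(u)\in L^{p'}(Q)+L^\infty(Q).$$

*(c) Suppose that, for a constant $C_\varphi\ge0$ and a nondecreasing $\omega\geq 0$ with $\omega(0+)=0$,*
$$\varphi(r)-\varphi(s)\le\omega(r-s)+C_\varphi(r-s)\big(|\varphi(r)|+|\varphi(s)|\big)\quad\text{if }0\le r-s\le1. \tag{3}$$
*Let $V$ be a weight. For each datum there is at most one distributional solution such that $|\varphi(u(x,t))|\le g(x)$ for some locally bounded $g$ with $g=o(V)$ at infinity.*

*(d) For $p=2$, the exponents in (b) cannot be lowered. If $1\le q<2$ and $L=\Delta$ on $\mathbb R^2$, there are a bi-Lipschitz $\varphi$ and a nonzero distributional solution with $u_0=0$ and $u,\varphi(u)\in L^1(Q)\cap L^q(Q)$.*

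Part (a) removes the integrability condition of [4, 5] and both restrictions of [10]. Condition (3) holds for $\varphi(u)=|u|^{m-1}u$ for every $m>0$. For this $\varphi$ and $L=-(-\Delta)^{\alpha/2}$, part (c) gives uniqueness in the class
$$|u(x,t)|\le C(1+|x|)^\theta\qquad\text{for every }\theta<\alpha/m .$$
At $\theta=\alpha/m$ the distributional formulation can already diverge. Existence is not asserted in (b) or (c).

### 1.3 Symmetric sub-Markovian semigroups

Let $(X,\nu)$ be a $\sigma$-finite measure space. Let $(\mathcal E,\mathcal D)$ be a symmetric Dirichlet form on $L^2(X)$, with generator $L$ and resolvent $G_\lambda=(\lambda-L)^{-1}$. We write $\mathcal E(f)=\mathcal E(f,f)$.

Recall that $K_\lambda=\lambda G_\lambda$ extends to a positivity-preserving contraction of every $L^q$. Its action on $L^\infty$ is the adjoint of its action on $L^1$. As $\lambda\to\infty$, $K_\lambda\to I$ strongly on $L^1$ and on $L^2$.

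We call $u\in L^\infty(X\times(0,T))$ a *resolvent solution* of (1) if $Y(t)=\int_0^t\varphi(u(s))\,ds$ satisfies
$$Y(t)=G_\lambda\big(\lambda Y(t)-u(t)+u_0\big)\quad\text{for a.e. }t. \tag{4}$$
This is the equation $LY=u-u_0$ in $L^\infty$. By the resolvent identity it does not depend on $\lambda>0$.

**Theorem B.** *For every $u_0\in L^\infty(X)$ there is exactly one resolvent solution. It satisfies $\|u\|_\infty\le\|u_0\|_\infty$. Two such solutions satisfy*
$$\|(u(t)-v(t))^+\|_1\le\|(u_0-v_0)^+\|_1\quad\text{for a.e. }t. \tag{5}$$

This also recovers the uniqueness assertions of [9] and [2]; see Remark 2.

### 1.4 General jump kernels

Let $\Lambda$ be a symmetric Borel measure on $\mathbb R^N\times\mathbb R^N$ minus the diagonal. Assume that its marginals vanish on Lebesgue null sets and that
$$\int_{B_R\times\mathbb R^N}(1\wedge|x-y|^2)\,d\Lambda<\infty\quad\text{for all }R.$$
These conditions follow from the basic assumptions $(\mathrm A_{\lambda0})$–$(\mathrm A_{\lambda2})$ of [6]. Set
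$$Df(x,y)=f(x)-f(y),\qquad (F,F')_\Lambda=\tfrac12\int FF'\,d\Lambda,\qquad\mathcal E(f,g)=(Df,Dg)_\Lambda .$$

Let $\mathcal F=\{f\in L^2:\mathcal E(f)<\infty\}$, with norm $(\|f\|_2^2+\mathcal E(f))^{1/2}$. Let $\mathcal F_0$ be the closure of $C_c^\infty$ in $\mathcal F$. Both $(\mathcal E,\mathcal F)$ and $(\mathcal E,\mathcal F_0)$ are Dirichlet forms [7, Example 1.2.4 and Theorem 3.1.1]. We consider two linear conditions:

- **(H)** $\mathcal F_0=\mathcal F$.
- **(SC)** The resolvent of $(\mathcal E,\mathcal F_0)$ satisfies $G_11=1$ (stochastic completeness).

A *local energy solution* is a function $u$, integrable on bounded subsets of $Q$, such that $\int_0^T\int_{B_R\times\mathbb R^N}|D\varphi(u)|^2\,d\Lambda\,dt<\infty$ for all $R$ and
$$\iint_Qu\,\partial_t\psi-\int_0^T\mathcal E(\varphi(u),\psi)\,dt+\int u_0\,\psi(\cdot,0)=0\quad\text{for all }\psi\in C_c^\infty(\mathbb R^N\times[0,T)).$$
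It is an *energy solution*, as in [6], if also $\int_0^T\mathcal E(\varphi(u))\,dt<\infty$. Finally, let
$$\mathcal N=\{u:\ (|u|-\varepsilon)^+\in L^1(Q)\text{ for all }\varepsilon>0\}.$$
This class contains $L^q(Q)$ for every $1\le q<\infty$.

**Theorem C.** *Fix $\Lambda$, $T$, and any nonconstant $\varphi$.*

*(a) Every $u_0\in L^1\cap L^\infty$ has an energy solution in $L^1(Q)\cap L^\infty(Q)$. Every $u_0\in L^\infty$ has a bounded local energy solution.*

*(b) The following are equivalent:*

1. *(H) holds.*
2. *Every $u_0\in L^1_{\rm loc}$ has at most one energy solution in $\mathcal N$.*
3. *Every $u_0\in L^1\cap L^\infty$ has at most one energy solution in $L^1(Q)\cap L^\infty(Q)$.*

*(c) Bounded local energy solutions are unique for every $u_0\in L^\infty$ if and only if both (H) and (SC) hold.*

To apply this, write $\Lambda=J(x,dz)\,dx$ with $y=x+z$. Two sufficient conditions are known.

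- Schilling and Uemura [15, Theorem 2.4] proved (H) under assumption $(\mathrm A_{\lambda1}')$ of [6]. This requires that $J(x,\{|z|>1\})$ be bounded, and that $J(x+h,\cdot)\le CJ(x,\cdot)$ on the unit ball for all $x$ and $|h|\le1$.
- By Grigor'yan, Huang and Masamune [8], (SC) holds on $\mathbb R^N$ if $\sup_x\int(1\wedge|z|^2)J(x,dz)<\infty$.

Theorem C therefore has the following consequences.

**Locally shift-bounded kernels.** Under $(\mathrm A_{\lambda1}')$, energy solutions are unique in $\mathcal N$ for every $\varphi$. The boundedness, $L^2$ and Hölder assumptions of [6] are all unnecessary.

**Rough kernels.** Suppose the symmetric measure $\Lambda$ has $J(x,dz)=j(x,z)\mu(dz)$, where $\mu$ is any Lévy measure and $j$ is measurable and lies between two positive constants. Then every bounded datum has exactly one bounded local energy solution.

**Nonuniqueness.** Take $N=1$, $1<\alpha<2$ and $\Lambda=\mathbf 1_{xy>0}|x-y|^{-1-\alpha}dx\,dy$. Then $\mathcal F=H^{\alpha/2}(\mathbb R_-)\oplus H^{\alpha/2}(\mathbb R_+)$. The nonzero continuous functional $f\mapsto f(0+)-f(0-)$ vanishes on $\mathcal F_0$, so (H) fails. Thus, under the basic assumptions of [6], uniqueness in the natural existence class can fail, whatever the nonconstant $\varphi$.

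### 1.5 Notation and method

For two solutions $u,v$ with the same datum we always write
$$U=u-v,\qquad Z=\varphi(u)-\varphi(v),\qquad W(t)=\int_0^tZ(s)\,ds .$$
Then $Z>0$ implies $U>0$. By uniform continuity, for all $k,\varepsilon>0$ there is $\delta>0$ such that
$$|r|,|s|\le k,\quad\varphi(r)-\varphi(s)>\varepsilon\quad\Longrightarrow\quad r-s>\delta. \tag{6}$$

Formally $LW=U$. The use of $W$ goes back to Oleĭnik, Kalashnikov and Zhou [12]; see also Pierre [14]. Oleĭnik's argument multiplies $LW=U$ by $\partial_tW$, which requires global integrability. We subtract a barrier from $W$ and multiply by the time derivative of the *running maximum* of the difference. This multiplier is nonnegative and integrable, and it is supported where $U>0$. Contact sets of this kind are familiar from Skorokhod's reflection lemma and from the parabolic Aleksandrov–Krylov–Tso estimate.

## 2. The running maximum

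A dot denotes $\partial_t$.

**Lemma 1.** *Let $w$ be measurable on $X\times[0,T]$ and absolutely continuous in $t$, with $w(\cdot,0)\le0$. Put $M(x,t)=\max_{s\le t}w^+(x,s)$. Then $M$ is absolutely continuous and nondecreasing in $t$, $M(\cdot,0)=0$, and*
$$w=M>0\quad\text{and}\quad\dot w=\dot M\qquad\text{a.e. on }\{\dot M>0\}. \tag{7}$$
*If $\dot M\in L^1(0,T;L^2(X))$, then every positivity-preserving self-adjoint contraction $K$ of $L^2(X)$ satisfies*
$$\iint\dot M\,(Kw^+-w)\le0. \tag{8}$$

*Proof.* For $s<t$ we have $0\le M(t)-M(s)\le\int_s^t|\dot w|$, which gives absolute continuity.

Fix $x$ and a time $t\in(0,T)$ at which both derivatives exist and $\dot M>0$. If $w(t)<M(t)$, then $M$ is constant near $t$. If $M(t)=0$, then $M$ vanishes on $[0,t]$. Both are impossible, so $w(t)=M(t)>0$. The nonnegative function $M-w$ thus has a minimum at $t$, and (7) follows.

For (8), use $w^+\le M$, the symmetry of $K$, and finally (7):
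$$\iint\dot M\,Kw^+\le\iint\dot M\,KM=\tfrac12\langle M(T),KM(T)\rangle\le\tfrac12\|M(T)\|_2^2=\iint\dot M\,M=\iint\dot M\,w.\qquad\square$$

In our applications $Kw$ is also defined and $Kw\le Kw^+$. Then (8) gives $\iint\dot M\,(K-I)w\le0$.

## 3. Proof of Theorem B

### 3.1 Uniqueness

Let $u,v$ be resolvent solutions with the same datum. Choose $C>0$ with $|U|,|W|\le C$. Fix $\varepsilon>0$. By (6) there is $\delta>0$ such that $Z>\varepsilon$ implies $U>\delta$. Choose $\lambda\in(0,1]$ with $\lambda C\le\delta$.

For a set $E\subset X$ of finite measure, put
$$V=2C\,G_\lambda\mathbf 1_{X\setminus E},\qquad w=W-\varepsilon t-V .$$
By (4), $W=G_\lambda(\lambda W-U)\le2C\,G_\lambda1$. Hence $w\le2C\,G_\lambda\mathbf 1_E$, for all $t$ by continuity. The running maximum therefore satisfies $\iint\dot M=\int M(T)<\infty$. Since $\dot M$ is also bounded, Lemma 1 applies.

Equation (4) with parameter $n$ gives $n(K_n-I)W=K_nU$. The resolvent identity gives
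$$n(K_n-I)V=K_n(\lambda V-2C\,\mathbf 1_{X\setminus E})\le\lambda K_nV .$$
Also $K_n1\le1$. Thus $n(K_n-I)w\ge K_n(U-\lambda V)$, and Lemma 1 yields
$$\iint(K_n\dot M)(U-\lambda V)=\iint\dot M\,K_n(U-\lambda V)\le0 .$$
As $n\to\infty$, $K_n\dot M\to\dot M$ in $L^1$. Hence
$$\iint\dot M\,(U-\lambda V)\le0 .$$

By (7), almost everywhere on $\{\dot M>0\}$ we have $Z>\varepsilon$ and $V<W\le C$. So $U>\delta>\lambda V$ there. It follows that $\dot M=0$ a.e., that is, $W\le\varepsilon t+V$.

Let $E\uparrow X$, so that $V\downarrow0$, and then let $\varepsilon\downarrow0$. We get $W\le0$. Exchanging $u$ and $v$ gives $W=0$. Then $K_nU=0$ for all $n$, so $U=0$.

### 3.2 Existence for $u_0\in L^1\cap L^\infty$

We use the Yosida approximation. Choose nondecreasing, globally Lipschitz $\varphi_n$ with $\varphi_n(0)=0$ and $\varphi_n\to\varphi$ locally uniformly. Solve the ordinary differential equation
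$$\dot u_n=n(K_n-I)\varphi_n(u_n),\qquad u_n(0)=u_0,$$
in the Banach space $L^1\cap L^\infty$.

With $a=n\operatorname{Lip}\varphi_n$, this reads $\dot u_n+au_n=S(u_n)$, where
$$S(f)=\big(af-n\varphi_n(f)\big)+nK_n\varphi_n(f).$$
Both summands preserve order. Comparison with constants gives $\|S(f)\|_\infty\le a\|f\|_\infty$. Moreover,
$$(S(f)-S(g))^+\le a(f-g)^++n(K_n-I)(\varphi_n(f)-\varphi_n(g))^+,$$
and the last term has nonpositive integral. By Duhamel's formula and Gronwall's lemma, the approximations satisfy (5) and $\|u_n(t)\|_q\le\|u_0\|_q$ for $q=1,\infty$.

Put
$$\xi_n=\varphi_n(u_n),\qquad\zeta_n=K_n\xi_n,\qquad\Phi_n(s)=\int_0^s\varphi_n,\qquad\mathcal E_n(f,g)=n\langle f-K_nf,g\rangle .$$
Since $n(K_n-I)=LK_n$,
$$u_n(t)-u_0=L\int_0^t\zeta_n\,ds. \tag{9}$$
The spectral theorem gives $\mathcal E_n(f)=\mathcal E(K_nf)+n\|f-K_nf\|_2^2$. Also $\frac d{dt}\int\Phi_n(u_n)=-\mathcal E_n(\xi_n)$. Therefore
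$$\int_0^T\Big(\mathcal E(\zeta_n)+n\|\xi_n-\zeta_n\|_2^2\Big)dt\le\int\Phi_n(u_0)\le C. \tag{10}$$

By (9),
$$\iint(u_n-u_l)(\zeta_n-\zeta_l)=-\tfrac12\,\mathcal E\Big(\int_0^T(\zeta_n-\zeta_l)\,dt\Big)\le0 .$$
Here $\zeta_n-\xi_n\to0$ in $L^2$, $\xi_n-\varphi(u_n)\to0$ uniformly, and $u_n$ is bounded in $L^1\cap L^2$. Hence the nonnegative quantity $\iint(u_n-u_l)(\varphi(u_n)-\varphi(u_l))$ tends to $0$ as $n,l\to\infty$. By (6), $\varphi(u_n)$ is Cauchy in measure.

Along a subsequence, $\varphi(u_n)$, $\xi_n$ and $\zeta_n$ converge boundedly a.e. to a function $\xi$, and $u_n\to u$ weakly in $L^2$ and weakly-$*$ in $L^\infty$. By Mazur's lemma, some convex combinations $c_j$ of $\{u_n\}_{n\ge j}$ converge a.e. to $u$. Monotonicity gives
$$\inf_{n\ge j}\varphi(u_n)\le\varphi(c_j)\le\sup_{n\ge j}\varphi(u_n),$$
so $\xi=\varphi(u)$.

Apply $G_1$ to (9) and pass to the weak-$*$ limit. This gives (4). The $L^1$ and $L^\infty$ bounds and (5) pass to the limit by weak lower semicontinuity, after integration over arbitrary time intervals.

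### 3.3 Existence for $u_0\in L^\infty$

Take sets $E_j\uparrow X$ of finite measure. Let $u^{j,k}$ be the solution with datum $u_0^+\mathbf 1_{E_j}-u_0^-\mathbf 1_{E_k}$. These solutions are bounded by $\|u_0\|_\infty$. By (5) they increase in $j$ and decrease in $k$. So $u=\lim_k\lim_ju^{j,k}$ exists a.e. It satisfies (4) by bounded convergence.

For each $x$, the truncation of the datum is a nondecreasing $1$-Lipschitz function of $u_0(x)$. Hence (5) follows from Fatou's lemma. $\square$

**Remark 2.** Let $\mathcal C$ be a subset of the domain of the $L^1$-generator. Suppose that $h=0$ is the only bounded function with $\langle h,\psi-L\psi\rangle=0$ for all $\psi\in\mathcal C$. Let $u$ be bounded and satisfy $\langle u(t)-u_0,\psi\rangle=\langle Y(t),L\psi\rangle$ for each $\psi\in\mathcal C$ and a.e. $t$. Applying the hypothesis to
$$h=\int_0^T\vartheta(t)\big[Y-G_1(Y-u+u_0)\big]\,dt,\qquad\vartheta\in C_c(0,T),$$
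shows that $u$ satisfies (4). So $u$ is unique. With the usual test functions, the hypothesis is stochastic completeness on a manifold, and stochastic completeness at infinity on a graph.

## 4. Proof of Theorem A

### 4.1 Weights

Every $\mu$ admits a weight. Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Then $|\Delta_z[\chi(\cdot/R)]|\le C(1\wedge|z|^2/R^2)$, and the $\mu$-integral of this bound tends to $0$ as $R\to\infty$. Hence
$$V(x)=1+\sum_j\big(1-\chi(x/R_j)\big)$$
is a weight if $R_j\to\infty$ fast enough.

For $0<\beta\le2$, the function $V=(1+|x|^2)^{\beta/2}$ satisfies $|\Delta_zV|\le C|z|^\beta$. It is therefore a weight whenever $\int_{|z|>1}|z|^\beta\,d\mu<\infty$. Choosing $\max(0,m\theta)<\beta<\alpha$ gives the growth range stated after Theorem A.

### 4.2 The basic inequality

Let $u,v$ be solutions as in (b) or (c) with the same datum. In case (b), let $V$ be any weight. As in [5], approximate $L$ for $0<h<1$ by
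$$L_hf=\int\big(f(\cdot+z)-f\big)\,\mu_h(dz),\qquad\mu_h=\mathbf 1_{|z|>h}\,\mu+h^{-2}\sum_i(\delta_{h\sigma_i}+\delta_{-h\sigma_i}).$$
Each $L_h$ is a positive multiple of $K-I$, where $K$ is convolution with an even probability measure. After multiplying $V$ by a positive constant, we may assume that $L_hV\le1$ for all $h$.

Let $\rho_\kappa$, $0<\kappa<1$, be standard even mollifiers in $x$, and write $f^\kappa=f*\rho_\kappa$. Testing the two equations with $\rho_\kappa(x-\cdot)\vartheta(t)$ gives
$$LW^\kappa=U^\kappa\quad\text{a.e. in }Q. \tag{11}$$
In case (c), the integrals over large jumps converge because $\int_{|z|>1}V(x+z)\,\mu(dz)\le C(1+V(x))$. For fixed $\kappa$, all $x$-derivatives of $W^\kappa$ are bounded on bounded subsets of $Q$. So $L_hW^\kappa\to LW^\kappa$ uniformly on such sets.

For $\varepsilon,\eta>0$ and $\gamma\ge0$, put
$$b(t)=\eta e^{\gamma t},\qquad w=W^\kappa-\varepsilon t-b(t)V .$$
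The set $\{w>0\}$ is bounded. In case (b) this holds because $W^\kappa$ is bounded. In case (c) it holds uniformly in $\kappa$, because $W=o(V)$ uniformly in $t$ and $V^\kappa\le V+C$.

Thus $\dot M$ has bounded support and $0\le\dot M\le|Z^\kappa|$, so $\dot M\in L^1(0,T;L^2)$. Lemma 1 gives $\iint\dot M\,L_hw\le0$. Since $L_hw\ge L_hW^\kappa-b$, letting $h\to0$ yields $\iint\dot M(U^\kappa-b)\le0$. Therefore
$$\eta\int M(T)\le\iint\dot M\,b\le\iint\dot M\,(2b-U^\kappa).$$
By (7), for every $t\in[0,T]$,
$$\eta\int w^+(x,t)\,dx\le\iint_{\{w>0\}}(Z^\kappa-\varepsilon-\gamma bV)^+\,(2b-U^\kappa)^+. \tag{12}$$

In each case we now deduce $W\le0$. Then $W=0$ by symmetry, and $U=0$ by (11).

### 4.3 Part (b)

Take $\gamma=0$. Write $U=U_1+U_\infty$ and $Z=Z_1+Z_\infty$, with $U_1\in L^p(Q)$, $Z_1\in L^{p'}(Q)$ and $U_\infty,Z_\infty$ bounded. Then $|W|\le C_1+H$, where $H=\int_0^T|Z_1|\,dt\in L^{p'}(\mathbb R^N)$.

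Where $w>0$, either $H^\kappa>1$ or $x$ lies in the bounded set $\Omega=\{\eta V<C_1+1\}$. By Young's inequality, the integrand on the right of (12), including the indicator of $\{w>0\}$, is at most
$$C\big(\mathbf 1_\Omega+(H^\kappa)^{p'}+|Z_1^\kappa|^{p'}+|U_1^\kappa|^p\big).$$
This majorant converges a.e. and in $L^1(Q)$ as $\kappa\to0$. So we may apply Fatou's lemma to both sides of (12). Since $Z>0$ implies $U>0$, we obtain
$$\int\big(W(t)-\varepsilon t-\eta V\big)^+dx\le2\iint_{A_\eta}Z,\qquad A_\eta=\{Z>\varepsilon,\ 0<U<2\eta\}.$$

For large $k$, the set $A=\{|u|>k\}\cup\{|v|>k\}$ has finite measure, so $Z\in L^1(A)$. By (6), $A_\eta\subset A$ for small $\eta$. Moreover $A_\eta\downarrow\emptyset$ as $\eta\downarrow0$. Letting $\eta\downarrow0$ and then $\varepsilon\downarrow0$ gives $W\le0$.

### 4.4 Part (c)

Choose $C_2$ with $|\varphi(u)|+|\varphi(v)|\le C_2V$, and set $\gamma=2C_\varphi C_2$. Take $\eta$ so small that $2b(T)\le1$ and $\omega(2b(T))\le\varepsilon$. By (3) and monotonicity, $U<2b$ implies $Z\le\varepsilon+\gamma bV$. Hence
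$$(Z-\varepsilon-\gamma bV)^+(2b-U)^+=0\quad\text{a.e.}$$

All the sets $\{w>0\}$ lie in one bounded set. On it, $Z^\kappa\to Z$ boundedly a.e. and $U^\kappa\to U$ in $L^1$. So the right side of (12) tends to $0$ as $\kappa\to0$, and $W\le\varepsilon t+bV$. Let $\eta\downarrow0$ and then $\varepsilon\downarrow0$.

### 4.5 Part (a)

Uniqueness is contained in (b). For existence, apply Theorem B to the symmetric convolution semigroup generated by $L$. For $\psi\in C_c^\infty(\mathbb R^N)$, pair (4), with $\lambda=1$, against $\psi-L\psi\in L^1$. This gives $\langle u(t)-u_0,\psi\rangle=\langle Y(t),L\psi\rangle$ for a.e. $t$, which is the distributional formulation integrated in time.

### 4.6 Part (d)

We use an anomalous self-similar solution of Barenblatt's elasto-plastic filtration equation. Such solutions were studied by Kamin, Peletier and Vázquez [11]. Here is a direct construction.

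Fix $a\in(0,1)$ with $q(1+a)<2$. Set $PF=aF+yF'=y^{1-a}(y^aF)'$ and $\varrho(s)=s^{a-1}|s-1|^{-a}$. Define
$$F_0(y)=\int_0^1e^{-ys}\varrho(s)\,ds,\qquad F_1(y)=\int_1^\infty e^{-ys}\varrho(s)\,ds .$$
Since $((s^2-s)\varrho)'=(s-a)\varrho$, integration by parts shows that both functions solve $yF''+F'=-PF$ for $y>0$.

The function
$$y^aF_0(y)=\int_0^ye^{-r}r^{a-1}(1-r/y)^{-a}\,dr$$
tends to $\Gamma(a)$ as $y\to\infty$. It exceeds $\Gamma(a)$ for large $y$, because $(1-r/y)^{-a}\ge1+ar/y$. Since $PF_0(0)>0$, the function $PF_0$ has a first zero $y_0>0$.

The positive function $y^aF_1$ tends to $0$ at both $0$ and $\infty$. Also $PF_1=\int_1^\infty(a-ys)e^{-ys}\varrho\,ds<0$ for $y\ge a$. So $PF_1$ has a last zero $y_1>0$.

Put $c=y_1/y_0$ and
$$F(y)=\frac{F_1(y_1)}{F_0(y_0)}F_0(y/c)\ \text{ for }y\le y_1,\qquad F(y)=F_1(y)\ \text{ for }y\ge y_1 .$$
Then $F$ is $C^1$, because $PF$ vanishes at $y_1$ from both sides.

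On $\mathbb R^2$ let $Y=t^{-a}F(y)$ with $y=|x|^2/(4t)$. Then
$$\dot Y=-t^{-a-1}PF,\qquad\Delta Y=t^{-a-1}(yF''+F').$$
Thus $\dot Y=c\,\Delta Y\le0$ for $y<y_1$, and $\dot Y=\Delta Y\ge0$ for $y>y_1$. With $u=\Delta Y$ and $\varphi(s)=s^+-cs^-$, we have $\varphi(u)=\dot Y$.

The profile of $u$ is nonzero, bounded and exponentially decaying. So $\|u(t)\|_r^r=C_rt^{1-r(1+a)}$, which is integrable on $(0,T)$ for $r=1$ and $r=q$. Finally, $\|Y(t)\|_1=Ct^{1-a}\to0$ as $t\to0$. Hence, for every test function $\psi$,
$$\iint\big(u\,\partial_t\psi+\varphi(u)\Delta\psi\big)=\iint\partial_t(Y\Delta\psi)=0 .\qquad\square$$

## 5. Proof of Theorem C

### 5.1 Preliminaries

We repeatedly use the following fact.

**(W)** If $f_j\to f$ a.e. and $\sup_j\mathcal E(f_j)<\infty$, then $Df_j\to Df$ $\Lambda$-a.e., and hence weakly in $L^2(\Lambda)$. The same holds on $B_R\times\mathbb R^N$, and with an additional time variable.

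We also use the $1$-Lipschitz truncations $\theta_k(s)=\operatorname{sgn}(s)\min\{(|s|-1/k)^+,k\}$.

Let $\mathcal D$ be $\mathcal F_0$ or $\mathcal F$, and define $K_n$ and $\mathcal E_n$ from $(\mathcal E,\mathcal D)$ as in Section 3. By [7, Lemma 1.4.1] there are symmetric measures $k_n\ge0$, with marginals dominated by Lebesgue measure, such that
$$\mathcal E_n(f)=\frac n2\int|Df|^2\,dk_n+n\int f^2(1-K_n1)\,dx. \tag{13}$$
This formula defines $\mathcal E_n$ on all measurable functions. By Fatou's lemma, $\mathcal E_n$ is lower semicontinuous under a.e. convergence. By the spectral theorem, $\mathcal E_n\le\mathcal E$ on $\mathcal D$, and $f\in L^2$ belongs to $\mathcal D$ if and only if $\sup_n\mathcal E_n(f)<\infty$.

Integrating the weak formulation in time, a local energy solution satisfies, for a.e. $t$,
$$\int(u(t)-u_0)\psi=-\Big(\int_0^tD\varphi(u)\,ds,\ D\psi\Big)_\Lambda\quad\text{for all }\psi\in C_c^\infty(\mathbb R^N). \tag{14}$$
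One null set of times serves for all $\psi$, by separability in the $C^1$ norm. Conversely, (14) implies the weak formulation.

**Lemma 3.** *Assume (H). Let $g\in L^1_{\rm loc}$. Let $F(x,y)$ be antisymmetric and $\Lambda$-square-integrable on each $B_R\times\mathbb R^N$. Suppose that $(F,D\psi)_\Lambda=\int g\psi$ for all $\psi\in C_c^\infty$. Then the same identity holds for a bounded $\psi\in\mathcal F$ in either of these cases:*

*(i) $\psi$ has compact support;*

*(ii) $F\in L^2(\Lambda)$ and $g\psi\in L^1$.*

*Proof.* In case (ii), treat $\psi^+$ and $\psi^-$ separately, so that $\psi\ge0$. In both cases take $\psi_j\in C_c^\infty$ converging to $\psi$ in $\mathcal F$ and a.e.

(i) Choose $\chi\in C_c^\infty$ equal to $1$ on the support of $\psi$. Choose a smooth, bounded, Lipschitz function $\tau$ with $\tau(s)=s$ for $|s|\le\|\psi\|_\infty$. The test functions $\chi\tau(\psi_j)$ are uniformly bounded, are supported in a fixed compact set, and converge a.e. to $\psi$. Their energies are bounded, since $|D(\chi f)|\le\|\chi\|_\infty|Df|+\|f\|_\infty|D\chi|$. Apply (W) and dominated convergence.

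(ii) Part (i) applies to $\min(\psi_j^+,\psi)$. These functions have bounded energies, lie between $0$ and $\psi$, and converge a.e. to $\psi$. Conclude in the same way. $\square$

### 5.2 Existence

Let $u^{\mathcal D}$ be the resolvent solution associated with $(\mathcal E,\mathcal D)$. We show that it has the properties in (a).

First let $u_0\in L^1\cap L^\infty$. By (10) and (W), $D\zeta_n$ converges weakly to $D\varphi(u^{\mathcal D})$ in $L^2(\Lambda\otimes dt)$. Pass to the limit in (9). Since $\mathcal D$ is separable, for a.e. $t$ we get
$$\int(u^{\mathcal D}(t)-u_0)\psi=-\mathcal E(Y(t),\psi)\quad\text{for all }\psi\in\mathcal D. \tag{15}$$
So $u^{\mathcal D}$ is an energy solution in $L^1(Q)\cap L^\infty(Q)$.

Next we bound its local energy. Let $\chi\in C_c^\infty$ equal $1$ on $B_R$. Formula (13) and the identity
$$Df\,D(\chi^2f)=|D(\chi f)|^2-f(x)f(y)|D\chi|^2$$
give $\mathcal E_n(f,\chi^2f)\ge\mathcal E_n(\chi f)-\|f\|_\infty^2\mathcal E(\chi)$. Since $\frac d{dt}\int\chi^2\Phi_n(u_n)=-\mathcal E_n(\xi_n,\chi^2\xi_n)$, we obtain
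$$\int_0^T\mathcal E(K_n(\chi\xi_n))\,dt\le\int_0^T\mathcal E_n(\chi\xi_n)\,dt\le\int\chi^2\Phi_n(u_0)+T\|\xi_n\|_\infty^2\mathcal E(\chi).$$

Now $K_n(\chi\xi_n)\to\chi\varphi(u^{\mathcal D})$ in $L^2(Q)$, so Fatou's lemma bounds $\int_0^T\mathcal E(\chi\varphi(u^{\mathcal D}))\,dt$. For $x\in B_R$ we have $Df=D(\chi f)-f(y)D\chi$. Consequently
$$\int_0^T\int_{B_R\times\mathbb R^N}|D\varphi(u^{\mathcal D})|^2\,d\Lambda\,dt\le C(R,\Lambda,\varphi,T,\|u_0\|_\infty).$$

This bound is uniform for the approximations $u^{j,k}$ of Section 3.3. By (W), the bound and the weak formulation pass to both limits. Thus $u^{\mathcal D}$ is a local energy solution for every $u_0\in L^\infty$. This proves (a).

### 5.3 (H) implies uniqueness in $\mathcal N$

This is Oleĭnik's argument with a truncation. Let $u,v\in\mathcal N$ be energy solutions with the same datum. Put $F(t)=\int_0^tDZ\,ds\in L^2(\Lambda)$.

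For a.e. $t$, the function $\theta_k(Z(t))$ is bounded and has finite energy. Since $\varphi$ is continuous at $0$, it vanishes outside $\{|u(t)|>\delta\}\cup\{|v(t)|>\delta\}$ for some $\delta=\delta(k)>0$. This set has finite measure, and $U(t)$ is integrable on it. By (14) and Lemma 3(ii),
$$\int U(t)\,\theta_k(Z(t))=-\big(F(t),D\theta_k(Z(t))\big)_\Lambda .$$

Let $k\to\infty$, using monotone convergence on the left and (W) on the right. Then integrate in time:
$$0\le\iint UZ=-\int_0^T(F,\dot F)_\Lambda\,dt=-\tfrac12(F(T),F(T))_\Lambda\le0 .$$
Thus $UZ=0$ a.e., which forces $Z=0$. Then (14) gives $U=0$.

This proves $1\Rightarrow2$ in (b). The implication $2\Rightarrow3$ is immediate.

### 5.4 Failure of (H) implies nonuniqueness

Replacing $\varphi(s)$ by $-\varphi(-s)$ and $u$ by $-u$ if necessary, assume that $\varphi(c)>0$ for some $c>0$.

Suppose $\mathcal F_0\ne\mathcal F$. Taking a positive or negative part, we find $g\ge0$ in $\mathcal F\setminus\mathcal F_0$. Since $\theta_k(g)\to g$ weakly in $\mathcal F$, some $\theta_k(g)$ lies outside $\mathcal F_0$. A positive multiple $f$ of it satisfies
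$$f\in\mathcal F\setminus\mathcal F_0,\qquad0\le f\le\varphi(c),\qquad|\{f>0\}|<\infty .$$
Define $u_0(x)=\min\{s\ge0:\varphi(s)=f(x)\}$. Then $u_0\in L^1\cap L^\infty$ and $\varphi(u_0)=f$.

We claim that the energy solutions $u^{\mathcal F}$ and $u^{\mathcal F_0}$ with this datum differ. Suppose instead that both equal $u$, and write $\xi=\varphi(u)$.

*Step 1: use $u=u^{\mathcal F}$.* Take $\psi=\theta_k(\xi(t))-f\in\mathcal F$ in (15). Let $k\to\infty$ and integrate in time:
$$I(t)+\tfrac12\mathcal E(Y(t))=\int_0^t\mathcal E(Y(s),f)\,ds,\qquad I(t):=\int_0^t\!\!\int(u-u_0)(\xi-f)\ge0 .$$
Put $e(t)=\max_{s\le t}\mathcal E(Y(s))^{1/2}$. The right side is at most $t\,e(t)\,\mathcal E(f)^{1/2}$. Hence
$$\mathcal E(Y(t))\le4t^2\mathcal E(f),\qquad I(t)\le2t^2\mathcal E(f). \tag{16}$$

By (6), for each $\varepsilon>0$ there is $\delta>0$ with $\delta(|\xi-f|-\varepsilon)^+\le(u-u_0)(\xi-f)$. Jensen's inequality then gives
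$$\int\big(|Y(t)/t-f|-\varepsilon\big)^+dx\le2t\,\mathcal E(f)/\delta .$$
So $Y(t_j)/t_j\to f$ a.e. along some sequence $t_j\downarrow0$.

*Step 2: use $u=u^{\mathcal F_0}$.* Let $\zeta_n$ and $\mathcal E_l$ now refer to $\mathcal F_0$. For fixed $t$, the functions $\int_0^t\zeta_n\,ds\in\mathcal F_0$ converge a.e. to $Y(t)$ and have bounded energies. By (W) and Mazur's lemma, suitable convex combinations $y_j\in\mathcal F_0$ satisfy $y_j\to Y(t)$ a.e. and $\mathcal E(y_j-Y(t))\to0$. Thus, for all $l$,
$$\mathcal E_l(Y(t))\le\liminf_j\mathcal E_l(y_j)\le\lim_j\mathcal E(y_j)=\mathcal E(Y(t)).$$

Combining this with Step 1, we get $\mathcal E_l(f)\le\liminf_j\mathcal E_l(Y(t_j)/t_j)\le4\mathcal E(f)$ for every $l$. Since $f\in L^2$, this means $f\in\mathcal F_0$, a contradiction. This completes the proof of (b).

### 5.5 Part (c)

*Necessity.* If (H) fails, Section 5.4 gives two different bounded energy solutions with the same datum.

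Suppose (SC) fails, and choose a constant $c$ with $\varphi(c)\ne0$. Both $u\equiv c$ and $u^{\mathcal F_0}$ are bounded local energy solutions with datum $c$. They differ, because (4) for $u\equiv c$ would give $G_11=1$.

*Sufficiency.* Assume (H) and (SC), and let $u$ be a bounded local energy solution. By Theorem B it is enough to prove (4).

Fix a time $t$ at which (14) holds and $u(t)$ is bounded. Write $Y=Y(t)$ and $g=Y-u(t)+u_0$, and let $c=\|Y\|_\infty+\|g\|_\infty$. By Lemma 3(i),
$$\mathcal E(Y+c,\psi)+\int(Y+c)\psi=\int(g+c)\psi \tag{17}$$
for all bounded, compactly supported $\psi\in\mathcal F$.

Take $f\in L^2$ with $0\le f\le g+c$. Let $y_R$ be the orthogonal projection in $\mathcal F$ of $G_1f$ onto
$$\mathcal F^R=\{\psi\in\mathcal F:\psi=0\text{ outside }B_R\}.$$
Then $\mathcal E(y_R,\psi)+\int y_R\psi=\int f\psi$ for all $\psi\in\mathcal F^R$. By (H), $y_R\to G_1f$ as $R\to\infty$.

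Put $h=y_R-(Y+c)$ and $\psi=\min(h^+,1)$. Since $Y+c\ge0$, the function $\psi$ vanishes outside $B_R$. Since $|D\psi|\le|Dh|$, it belongs to $\mathcal F^R$. Subtracting (17) gives
$$\mathcal E(h,\psi)+\int h\psi=\int(f-g-c)\psi\le0 .$$
Both terms on the left are nonnegative, so $h\le0$.

Let $R\to\infty$, and then let $f\uparrow g+c$. We obtain $G_1(g+c)\le Y+c$, which by (SC) is $G_1g\le Y$. The same argument applied to $(-Y,-g)$ gives the reverse inequality. Thus $Y=G_1g$, which is (4). $\square$

**Corollary 4.** *Let $L$ be as in (2) with all $\sigma_i=0$, let $\Lambda=\mu(dz)\,dx$, and let $u_0\in L^\infty$. A bounded function is a distributional solution if and only if it is a local energy solution. If $u_0\in L^1\cap L^\infty$, every bounded distributional solution is integrable and has finite energy.*

*Proof.* Conditions (H) and (SC) hold by the criteria in Section 1.4. By Plancherel's theorem, $(\mathcal E,\mathcal F)$ is the Dirichlet form of $L$. By Sections 4.5 and 5.2, its resolvent solution is a solution in both senses, and has the stated properties when $u_0\in L^1\cap L^\infty$. By Theorems A(a) and C(c), it is the only bounded solution in either sense. For constant $\varphi$, both notions reduce to $u\equiv u_0$. $\square$

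This removes the a priori integrability and time-continuity assumptions from the corresponding equivalence result of [6].
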